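# The conformal mass in even dimensions and in the presence of a kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludewig proved that the mass of a conformally covariant operator of order $2m<n$ is conformally covariant when the dimension $n$ is odd and the kernel is trivial. We correct the mass so that neither hypothesis is needed. The result holds for all natural scalar operators, including the Yamabe, Paneitz and GJMS operators, and for arbitrary operators when $n$ is odd or $n\le 4m$. In the remaining cases we identify an obstruction and show that it occurs. For GJMS operators with $n=2m+4$ we compute the correction and deduce a sharp trace inequality on the sphere.

## 1. Introduction

Let $M$ be a closed conformal $n$-manifold and $\mathcal V$ a Euclidean or Hermitian vector bundle over it. Throughout,
$$\hat g=e^{2f}g,\qquad w=n-2m>0,\qquad \Delta\ge 0 .$$
(For $n<2m$ the Green function is continuous and needs no renormalization.)

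A *conformal $m$-Laplacian* is a family $L=(L_g)$ of formally self-adjoint differential operators on $\mathcal V$, with principal symbol $|\xi|_g^{2m}$, such that
$$L_{\hat g}=e^{-(n/2+m)f}L_g\,e^{wf/2}.$$
We call $L$ *natural* if it acts on functions and is given, for all $n$-dimensional metrics, by a universal polynomial formula in the curvature and the Levi-Civita connection, using only metric contractions. The GJMS operators $P_{2m}$ [GJMS] are natural.

Let $\zeta_g(s,x)$ be the meromorphic continuation of $L_g^{-s}(x,x)$. As in [L1], $L_g^{-s}$ vanishes on $\ker L_g$, and $\lambda^{-s}=e^{-i\pi s}|\lambda|^{-s}$ for $\lambda<0$. The *mass* and the *logarithmic coefficient* are
$$\mathfrak m_g=\operatorname{f.p.}_{s=1}\zeta_g(s,\cdot),\qquad \gamma_g=2m\operatorname{res}_{s=1}\zeta_g(s,\cdot).$$

### Previous results

- The coefficient $\gamma$ is a local invariant with $\gamma_{\hat g}=e^{-wf}\gamma_g$ [PR, Po]. For the Yamabe operator in dimension 6 it is a nonzero multiple of $|W|^2$, where $W$ is the Weyl tensor.
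- Habermann and Jost constructed a covariant Yamabe mass for $n=3$ and for locally conformally flat metrics. Habermann extended it to $n=4,5$; see [Ha]. Michel [Mi] treated GJMS operators with $w\le3$.
- Ludewig [L1] proved $\mathfrak m_{\hat g}=e^{-wf}\mathfrak m_g$ for odd $n$ and $\ker L=0$. His variation formula shows that this fails in general without either hypothesis.
- In [L2] he restored covariance for invertible GJMS operators with $w=2$, by adding a multiple of the scalar curvature. He asked whether a curvature correction exists for $w=4,6,\dots$.
- Gong, Kim and Wei [GKW1, GKW2] use a GJMS mass in all dimensions, at points where $\nabla^jW=0$ for $j\le\lfloor (w-4)/2\rfloor$. At other points they use a fixed finite-part convention and do not rely on its covariance.

To my knowledge, Ludewig's question has remained open for every even $w\geq4$.

### New results

A *local expression of weight $\ell$* is a universal polynomial in the jets of $g$ and $L_g$ with $\ell$ derivatives in total (§2.1). In §2.2 we construct a canonical kernel correction $\kappa_g$, the diagonal of a finite-rank operator. It is zero if $\ker L=0$. In general it is continuous, and it is smooth away from the common zeros of $\ker L$.

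**Theorem 1.** *There is a local expression $C$ of weight $w$ such that, for every conformal $m$-Laplacian, invertible or not,*
$$\mathfrak M_g=\mathfrak m_g+\kappa_g+C_g$$
*has the following properties.*

*(a) If $n$ is odd or $n\le4m$, then*
$$e^{wf}\,\mathfrak M_{\hat g}=\mathfrak M_g+f\gamma_g. \tag{1}$$
*For odd $n$ one has $C=\gamma=0$.*

*(b) Suppose $n$ is even and $k=n/2-2m\ge1$. Then there is a local expression $V$ of weight $2m$, with $V_{\hat g}=e^{-2mf}V_g$, such that*
$$e^{wf}\,\mathfrak M_{\hat g}=\mathfrak M_g+f\gamma_g+P_{2k}(fV_g)-fP_{2k}V_g. \tag{2}$$
*Here $P_{2k}$ is the GJMS operator of $g$, coupled to $\operatorname{End}\mathcal V$ as in §3.3.*

*(c) If $L$ is natural, then $C$ can be chosen so that (1) holds, whatever the dimension $n>2m$.*

Taking $f$ constant shows that no polynomial correction can remove the term $f\gamma_g$. A continuous local correction does remove it.

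**Corollary 2.** *Whenever (1) holds, in particular for every GJMS operator of order less than $n$ on every closed manifold, the continuous section*
$$\mathfrak M^*_g=\mathfrak M_g+\tfrac1w\,\gamma_g\log|\gamma_g|\qquad(0\log0=0)$$
*satisfies $\mathfrak M^*_{\hat g}=e^{-wf}\,\mathfrak M^*_g$.*

Indeed, $e^{wf}\gamma_{\hat g}\log|\gamma_{\hat g}|=\gamma_g\log|\gamma_g|-wf\gamma_g$.

This answers Ludewig's question. On a given conformal class, a polynomial curvature correction gives exact covariance if and only if $\gamma=0$, and the additional term $\frac1w\gamma\log|\gamma|$ always suffices. For odd $n$ and $\ker L=0$ we recover the theorem of [L1]. If $L$ is natural and invertible and $g$ is flat near $x$, then $\mathfrak M^*_g(x)=\mathfrak m_g(x)$ is the classical mass.

The threshold $4m$ is sharp.

**Theorem 3.** *Let $n>4m$ be even, and let $v$ denote a self-adjoint potential with $v_{\hat g}=e^{-2mf}v_g$.*

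*(a) No local expression $C$ makes (1) true for all invertible scalar operators $P_{2m}+v$ on the conformal sphere $S^n$.*

*(b) There is a constant $c_{n,m}\ne0$ with $V(L+v)=V(L)+c_{n,m}v$. Hence every $L$ has exactly one perturbation $L+v$ for which $V=0$.*

Finally, we compute the correction in the first new case. Let $\mathsf S$ be the Schouten tensor and $J$ its trace. Put
$$Q=\Delta J-2|\mathsf S|^2+\tfrac n2J^2,\qquad \omega=(2\pi)^{-n}\operatorname{vol}(S^{n-1}).$$

**Theorem 4.** *Let $n=2m+4$ and $L=P_{2m}$.*

*(a) Equation (1) holds with $C=-\alpha Q-\beta(\Delta J+mJ^2)$, where*
$$\alpha=\frac{\omega\, m^2(m+1)(5-m^2)}{30(m+2)(m+3)},\qquad \beta=\frac{\omega\, m^4}{30(m+2)} .$$

*(b) If $g$ is conformal to the round metric $g_0$ on $S^n$ and has the same volume, then the regularized trace of $L_g^{-1}$ satisfies*
$$\int_{S^n}\mathfrak m_g\,dV_g\ \ge\ \frac{m^2(4m^2+10m+5)}{15\,(n-1)!}.$$
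*Equality holds exactly for the pull-backs of $g_0$ by conformal diffeomorphisms.*

For $w=2$ the round metric is a maximizer [L2]. Part (b) thus confirms, on the sphere and for $w=4$, the alternation expected there. Related sharp zeta inequalities are due to Morpurgo [Mo], and I make no priority claim for individual low-dimensional cases of (b).

**Method.** The failure of covariance is a local cocycle. Restricted to metrics that are conformally normal at a point, it becomes a polynomial in the first derivative of the conformal factor. We pair this polynomial with ambient extensions of a test density and integrate by parts to obtain $C$. When $n>4m$, the extension has a second free coefficient, and this produces $V$.

## 2. The local anomaly

### 2.1 Local expressions

For a metric connection $\nabla$ on $\mathcal V$, write
$$L_g=(\nabla^*\nabla)^m+\sum_{i=1}^{2m}a_i\cdot\nabla^{2m-i},$$
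where the $a_i$ are symmetric tensors with values in $\operatorname{End}\mathcal V$. Self-adjointness makes $a_1$ skew-adjoint. Replacing $\nabla$ by $\nabla+\theta$ changes $a_1$ by a nonzero real multiple of $\operatorname{Sym}(\theta^\sharp\otimes(g^{-1})^{m-1})$. So there is a unique metric connection for which the $(m-1)$-fold trace of $a_1$ vanishes. We use this connection and call its curvature $\Omega$.

The connection does not depend on $g$. To see this, consider
$$e^{(n/2+m)f}(\nabla^{*_{\hat g}}\nabla)^me^{-wf/2}-(\nabla^{*_g}\nabla)^m .$$
This operator is self-adjoint for $g$ and has order at most $2m-1$. Its coefficient of order $2m-1$ is both a real scalar and skew-adjoint, hence zero. Thus a conformal change only rescales $a_1$.

Give $\nabla^j\mathrm{Rm}$ and $\nabla^j\Omega$ weight $j+2$, and give $\nabla^ja_i$ weight $j+i$. A *local expression of weight $\ell$* is a universal linear combination of contractions of products of these tensors, of total weight $\ell$, in which endomorphisms are composed. A local expression *in $df$* may also contain factors $\nabla^jf$ with $j\ge1$, of weight $j$.

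By Weyl's invariant theory, these are the $O(n)$-equivariant universal polynomials in the corresponding Taylor coefficients, taken in normal coordinates and a radially parallel frame. The weight of each factor has the same parity as its number of indices. Hence complete contractions of odd weight vanish.

### 2.2 The kernel correction

Suppose $K=\ker L_g\neq0$, and identify the kernels for different metrics by $\varphi_{\hat g}=e^{-wf/2}\varphi_g$. The $L^{2n/w}$ norm on $K$ is conformally invariant. Let $d\varphi$ be the normalized Lebesgue measure on its unit ball $B_K$. Following the idea of the Binet–Legendre ellipsoid, put
$$\mu_g(x)=\Big(\int_{B_K}|\varphi_g(x)|^2\,d\varphi\Big)^{2m/w}.$$
Then $\mu_{\hat g}=e^{-2mf}\mu_g$. The function $\mu_g$ is continuous, and it is smooth and positive away from the common zeros of $K$. So $\int\mu_g|\varphi_g|^2dV_g$ is a conformally invariant positive definite form on $K$.

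Choose an orthonormal basis $(\varphi_i)$ for this form and set
$$\Pi\psi=\sum_i\varphi_i\int\mu_g\,(\psi,\varphi_i)\,dV_g,\qquad G_g=(1-\Pi)L_g^{-1}(1-\Pi^*).$$
The section $G_g\psi$ is the unique solution $\phi$ of
$$L_g\phi=(1-\Pi^*)\psi,\qquad \Pi\phi=0.$$
These equations are conformally covariant. Hence
$$G_{\hat g}=e^{-wf/2}G_g\,e^{(n/2+m)f}. \tag{3}$$

The operator $G_g-L_g^{-1}$ has finite rank. Its Schwartz kernel is built from the sections $\varphi_i$ and $L_g^{-1}(\mu_g\varphi_i)$. By elliptic regularity these are continuous, and smooth where $\mu_g>0$. Define
$$\kappa_g(x)=(G_g-L_g^{-1})(x,x).$$
If $K=0$, put $G_g=L_g^{-1}$ and $\kappa_g=0$. Then (3) still holds.

### 2.3 The transformation law

**Lemma 5.** *The coefficient $\gamma$ is local of weight $w$, and $e^{wf}\gamma_{\hat g}=\gamma_g$. Moreover,*
$$e^{wf}(\mathfrak m_{\hat g}+\kappa_{\hat g})=\mathfrak m_g+\kappa_g+f\gamma_g+A_g(f), \tag{4}$$
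*where $A_g(f)$ is a local expression in $df$ of weight $w$ that vanishes for constant $f$.*

*Proof.* Put
$$B(s)=e^{wf/2}L_{\hat g}^{-s}e^{-(n/2+m)f}=(e^{-2mf}L_g)^{-s}e^{-2mf}.$$
Its kernel with respect to $dV_g$ has diagonal $e^{wf}\zeta_{\hat g}(s,\cdot)$.

We use Seeley's description of complex powers [Se]. For $H=e^{-2mf}L_g$, with scalar principal symbol $a$, the powers $H^{-s}$ form a holomorphic family of classical pseudodifferential operators. The symbol component of degree $-2ms-j$ is a finite sum
$$\sum_l\binom{-s}{l}q_{jl}\,a^{-s-l}.$$
Here $q_{jl}$ is a universal polynomial of degree $l$ and weight $j$ in the derivatives of the symbol of $H$. The finitely many nonpositive eigenvalues affect only a smoothing family.

Use normal coordinates and a radially parallel frame at $x$. Let $\sigma\sim\sum\sigma_j$ be the symbol of $B(s)$ at $x$. By Seeley's description and the composition formula,
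$$\sigma_w(s,\xi)=e^{2m(s-1)f(x)}\pi_f(s,\xi)\qquad\text{for }|\xi|=1,$$
where $\pi_f$ is polynomial in $s$ and $\xi$. Its coefficients are universal polynomials of weight $w$ in the jets of $g$, $L_g$ and $df$.

Integrating the homogeneous terms over $|\xi|\ge1$ gives
$$(2\pi)^nB(s)(x,x)=\int\Big(\sigma-1_{|\xi|\ge1}\sum_{j\le w}\sigma_j\Big)d\xi+\sum_{j\le w}\frac{1}{2ms+j-n}\int_{|\xi|=1}\sigma_j .$$
This formula continues the left side to a neighbourhood of $s=1$. Only the term $j=w$ of the last sum can have a pole there.

Write $(2\pi)^n\ell_x(B(1))$ for the value of all the other terms at $s=1$. The functional $\ell_x$ is linear, and on operators of order less than $-n$ it is the value of the kernel at $(x,x)$. (It is the cut-off integral of Kontsevich and Vishik; compare [PS].) We obtain
$$e^{wf}\gamma_{\hat g}=\frac1{(2\pi)^n}\int_{|\xi|=1}\sigma_w(1),\qquad
e^{wf}\mathfrak m_{\hat g}=\ell_x(B(1))+\frac{1}{2m(2\pi)^n}\int_{|\xi|=1}\partial_s\sigma_w(1). \tag{5}$$

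Both $B(1)$ and $L_g^{-1}$ are parametrices of $L_g$, so they differ by a smoothing operator. Thus $\sigma_w(1)$ is independent of $f$, which proves the claims about $\gamma$. Subtracting the case $f=0$ of (5) gives
$$e^{wf}\mathfrak m_{\hat g}-\mathfrak m_g=(B(1)-L_g^{-1})(x,x)+f\gamma_g+\frac{1}{2m(2\pi)^n}\int_{|\xi|=1}\partial_s(\pi_f-\pi_0)(1,\xi).$$
Call the last term $A_g(f)$. It is independent of the chosen frames because all other terms are, so it is a local expression. Finally, (3) gives
$$e^{wf}\kappa_{\hat g}-\kappa_g=(L_g^{-1}-B(1))(x,x).$$
Adding the last two displayed identities proves (4). ∎

If $n$ is odd, then $w$ is odd and $A=\gamma=0$. This proves Theorem 1 for odd $n$.

From now on $n\geq 4$ is even and $k=n/2-2m$, which may have either sign. The sections $\mathfrak m,\kappa,\gamma,A$ take values in the real bundle $E$ of self-adjoint endomorphisms of $\mathcal V$. We give $E$ the inner product $(a,b)=\operatorname{tr}(ab)$.

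## 3. Ambient constructions

### 3.1 The metric and the connection

Let $\mathcal G=\{t^2g_x : t>0,\ x\in M\}$. We use the following result of Fefferman and Graham [FG, Chapters 2–3].

There is a Lorentzian manifold $(\widetilde{\mathcal G},\tilde g)$ containing $\mathcal G$ as a hypersurface, with a dilation action generated by a vector field $X$. *Each* metric $g$ in the conformal class determines coordinates $(t,x,\rho)$ near $\mathcal G=\{\rho=0\}$ in which $(t,x,0)$ is the point $t^2g_x$ and
$$X=t\partial_t,\qquad \tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_\rho|_{\rho=0}=g. \tag{6}$$
For $j<n/2$, the coefficient of $\rho^j$ in $g_\rho$ is a local expression of weight $2j$. We write $t_g$ for the coordinate $t$ determined by $g$. On $\mathcal G$ we have $t_{\hat g}=e^{-f}t_g$.

A *$b$-density* is a section over $\mathcal G$ that is homogeneous of degree $b$. Scalar $(-n)$-densities have a conformally invariant integral over $M$. In §§3–4 we identify a quantity $F_g$ of weight $\ell$ with the density $t_g^{-\ell}F_g$. This absorbs the factors $e^{wf}$ in (1), (2) and (4).

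We next extend the connection. The lemma is the formal Yang–Mills extension (compare [GLWZ]). It is not needed for scalar operators.

**Lemma 6.** *There is an extension of $(\mathcal V,\nabla)$ to $\widetilde{\mathcal G}$, pulled back from the quotient by dilations, with the following property. For every $g$, identify the extended bundle with $\mathcal V$ by parallel transport along the $\rho$-lines, and write its connection as $\nabla+\theta_\rho$. Then, for $j\le n/2-2$, the coefficient $\theta_{(j)}$ of $\rho^j$ is a local expression of weight $2j+1$.*

*Proof.* Put $\delta=\sqrt{\det g_\rho}$, $\theta'=\partial_\rho\theta_\rho$ and $z=\nabla^\rho_i\theta'^i$. Indices are raised with $g_\rho$, and $\nabla^\rho$ is the connection determined by $g_\rho$ and $\nabla+\theta_\rho$. By (6), the current $\mathcal J^B=\tilde\nabla_A\tilde\Omega^{AB}$ has components
$$t^4\mathcal J^i=(n-2)\theta'^i-2\delta^{-1}\partial_\rho(\rho\delta\theta'^i)+\nabla^\rho_l\Omega_\rho^{li},\qquad t^3\mathcal J^t=-z,\qquad t^4\mathcal J^\rho=2\rho z .$$
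The coefficient of $\rho^{j-1}$ in the first expression is $j(n-2-2j)\theta_{(j)}^i$ plus terms involving only earlier coefficients of $\theta_\rho$. So $\theta_{(0)}=0$ and $\mathcal J^i=O(\rho^{n/2-2})$ determine the $\theta_{(j)}$ with $j\le n/2-2$, as local expressions of weight $2j+1$. Choose such a metric connection for one $g$.

The identity $\tilde\nabla_B\mathcal J^B=0$ now gives
$$2\delta^{-1}\partial_\rho(\rho\delta z)-(n-2)z=O(\rho^{n/2-2}).$$
Since $2j+4-n\neq0$ for $j<n/2-2$, it follows that $z=O(\rho^{n/2-2})$. Thus all of $\mathcal J$ is $O(\rho^{n/2-2})$. This condition does not depend on $g$, so the same recursion holds for every metric in the class. ∎

### 3.2 Counting weights

Give ambient indices the *strengths* $|t|=0$, $|i|=1$, $|\rho|=2$, as in [FG]. Let $U$ be an $E$-valued ambient section, homogeneous of degree $-2m$, and expand
$$U\sim t^{-2m}\sum_j u_j\rho^j .$$
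Assign the weights $2j$, $2j+1$, $2j$ to the coefficients of $\rho^j$ in $g_\rho$, $\theta_\rho$, $U$ respectively. Each $x$-derivative adds 1. The functions $t$ and $\log t$ have weight 0, and $\rho$ has weight $-2$.

By (6), $\tilde g_{AB}$ has weight $|A|+|B|-2$, and $\tilde g^{AB}$ has the opposite weight. The derivative $\partial_A$ adds $|A|$. So the Christoffel symbol $\tilde\Gamma_{AB}^C$ has weight $|A|+|B|-|C|$. It follows that:

- $\tilde\nabla_{A_1}\cdots\tilde\nabla_{A_d}U$ has weight $\sum|A_i|$;
- $\tilde\Delta=-\tilde\nabla^A\tilde\nabla_A$ adds 2 to the weight;
- a complete contraction of covariant derivatives of the ambient curvature has weight $\ell$ if it is homogeneous of degree $-\ell$.

At $t=1$, $\rho=0$, a quantity of weight at most $n-2$ involves only those coefficients of $g_\rho$ and $\theta_\rho$ that are known to be local. Since $w\le n-2$, every tensorial quantity of weight at most $w$ below is a local expression, possibly involving $u_0,\dots,u_{w/2}$.

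### 3.3 Extending test densities

Put $q=\tilde g(X,X)=2\rho t^2$. As in [GJMS], the identity $\tilde\nabla X=\mathrm{id}$ gives, for any section $H$,
$$\tilde\Delta(q^jH)=q^j\tilde\Delta H-4j\,q^{j-1}\big(\tfrac n2+j+X\big)H. \tag{7}$$
By induction,
$$\tilde\Delta^j(q^jH)\big|_{\mathcal G}=(-4)^jj!\prod_{i=1}^j\big(\tfrac n2+i+X\big)H\big|_{\mathcal G}. \tag{8}$$

Suppose for the moment that $k\ge1$. If $H$ has degree $b$, then (7) gives
$$[\tilde\Delta^k,q]H=-4k\big(\tfrac n2+2+b-k\big)\tilde\Delta^{k-1}H .$$
This vanishes for $b=-2m-2$. So for $U$ of degree $-2m$, the restriction $\tilde\Delta^kU|_{\mathcal G}$ depends only on $u=U|_{\mathcal G}$. Call it $\mathcal Pu$.

The operator $\mathcal P$ maps $(-2m)$-densities to $(-w)$-densities and is conformally invariant. Define $P_{2k}=\mathcal P^*$. For scalars, $\mathcal P$ is the GJMS operator, which is self-adjoint [GZ].

Define the $(-w)$-density
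$$N_gU=\big(\tilde\Delta^k(U\log t_g)-\log t_g\,\tilde\Delta^kU\big)\big|_{\mathcal G}.$$
This use of $\log t_g$ is modelled on the ambient construction of $Q$-curvature [FH]. The function $\log t_g-\log t_{\hat g}$ has degree 0 and restricts to $f$. Therefore
$$N_{\hat g}U=N_gU-[\mathcal P,f]u. \tag{9}$$

Now let $k$ be arbitrary. Call a section $U$ of degree $-2m$ *admissible* if

1. $\tilde\Delta U=O(q^{k-1})$, in case $k\ge1$;
2. $\tilde\Delta^jU|_{\mathcal G}=0$ for $\max(k,0)<j\le w/2$.

These conditions do not depend on $g$.

**Lemma 7.** *Prescribe a $(-2m)$-density $u$ and, if $k\ge1$, a $(-w)$-density $\nu$. There is an admissible $U$ with $U|_{\mathcal G}=u$ and, if $k\geq1$, $N_gU=\nu$. Its coefficients $u_j$ with $j\le w/2$ are unique. They are local expressions of weight $2j$, linear in $(u,\nu)$, where $u$ is assigned weight $0$ and $\nu$ weight $2k$.*

*Proof.* For each $1\le j\le w/2$ there is exactly one equation of weight $2j$. By §3.2 it involves only $u_0,\dots,u_j$. It suffices to show that $u_j$ enters with a nonzero constant coefficient. Test with $U=q^jH$, where $H$ has degree $k-n/2-2j$.

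- For $j<k$, (7) gives $\tilde\Delta U=-4j(k-j)q^{j-1}H+O(q^j)$.
- For $j=k$, (8) applied to $H\log t$ gives $N_gU=-4^kk!(k-1)!\,H|_{\mathcal G}$.
- For $j>k$, (8) gives $\tilde\Delta^jU|_{\mathcal G}=(-4)^jj!\prod_{i=1}^j(k-2j+i)\,H|_{\mathcal G}$. Each factor in the product is at most $k-j<0$.

In each case the constant is nonzero. ∎

### 3.4 An invariant pairing

For $z\in\mathcal G$ lying over $x$, put
$$\mathcal A_z=\{Y\in T_z^*\widetilde{\mathcal G}:\ Y(X)=1,\ |Y|^2=0\}.$$
In the coordinates of $g$, its elements are
$$Y=\frac{dt}t-\Upsilon-\tfrac12|\Upsilon|^2d\rho,\qquad\Upsilon\in T_x^*M .$$
If $g'=e^{2h}g$, then $d\log t_{g'}|_z$ lies in $\mathcal A_z$, by (6) for $g'$. Its parameter is $\Upsilon=dh(x)$.

**Lemma 8.** *Every polynomial $p(\Upsilon)$ of degree at most $w$ is the restriction to $\mathcal A_z$ of $T_p^{A_1\dots A_w}Y_{A_1}\cdots Y_{A_w}$ for a unique symmetric trace-free tensor $T_p$. If $p$ is homogeneous of degree $l$, the nonzero components of $T_p$ have total strength $l$. If $p$ is constant, then $T_p=p\,X^{\otimes w}$.*

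*Proof.* We may take $t=1$. For $p$ homogeneous of degree $l$, take the harmonic part of $Y_t^{\,w-l}p(-Y_1,\dots,-Y_n)$ with respect to the quadratic form $|Y|^2=2Y_tY_\rho+\sum Y_i^2$. This changes the polynomial by a multiple of $|Y|^2$, so its restriction is still $p$. It also preserves strength, because multiplication by $|Y|^2$ raises strength by 2 and the Laplacian in $Y$ lowers it by 2.

A homogeneous polynomial vanishing on $\mathcal A_z$ vanishes on the null cone, so it is divisible by $|Y|^2$. If it is also harmonic, it is zero. This proves uniqueness. The last claim holds because $X$ is null on $\mathcal G$. ∎

Let $p$ be a smooth field of such polynomials, with values in $E$ and homogeneous of degree $-w$ under dilations. For $U$ of degree $-2m$, define
$$\langle p,U\rangle=\frac{\big(T_p^{A_1\dots A_w},\ \tilde\nabla_{A_1}\cdots\tilde\nabla_{A_w}U\big)\big|_{\mathcal G}}{(-2m)(-2m-1)\cdots(-2m-w+1)} .$$
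This is a $(-n)$-density, and its definition uses no choice of $g$. The $t$-lines are affinely parametrized geodesics, so contracting $\tilde\nabla^wU$ with $X^{\otimes w}$ gives $t^w\partial_t^wU$. Hence
$$\langle p,U\rangle=(p,U|_{\mathcal G})\quad\text{if $p$ is independent of $Y$.} \tag{10}$$

## 4. Proof of Theorem 1

**Step 1: normal metrics.** Call $g'$ *normal at $x$* if the totally symmetrized covariant derivatives of its Schouten tensor, of orders $0,\dots,w-2$, vanish at $x$. This is a version of Graham's normalization (see [LP, §5]).

For $g'=e^{2h}g$ we have $\mathsf S'=\mathsf S-\nabla^2h+dh\otimes dh-\frac12|dh|^2g$. Therefore
$$\operatorname{Sym}\nabla'^j\mathsf S'=-\operatorname{Sym}\nabla^{j+2}h+\cdots,$$
where the omitted terms are local in $dh$, have weight $j+2$, and contain at most $j+1$ derivatives of $h$.

So for any prescribed $\Upsilon=dh(x)$ there is a metric $e^{2h}g$ that is normal at $x$. The derivatives $\nabla^jh(x)$ with $2\le j\le w$ are uniquely determined. They are universal polynomials of weight $j$ in $\Upsilon$ and the derivatives of the curvature, where $\Upsilon$ has weight 1.

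**Step 2: the polynomial.** For $Y\in\mathcal A_z$, choose $g'=e^{2h}g$ normal at $x$ with $d\log t_{g'}|_z=Y$, and set
$$p_g(Y)=A_g(h)(z).$$
By Step 1 and Lemma 5, this does not depend on the choice of $g'$. It is a polynomial of degree at most $w$ in $\Upsilon$, and its coefficient of degree $l$ is local of weight $w-l$.

Apply (4) to the pairs $(g,g')$, $(g,\hat g)$ and $(\hat g,g')$. As densities, this gives
$$A_g(h)=A_g(f)+A_{\hat g}(h-f).$$
The conditions imposed on $g'$ do not refer to $g$. Hence
$$p_{\hat g}(Y)=p_g(Y)-A_g(f). \tag{11}$$

**Step 3: definition of $C$ and $V$.** Let $U$ be admissible, with $u=U|_{\mathcal G}$ and $\nu=N_gU$. If $k\le0$, omit all terms containing $\nu$ or $V$ in what follows.

By §3.2 and Lemmas 7 and 8, $\langle p_g,U\rangle$ is local of weight $w$ and linear in $(u,\nu)$. Integration by parts gives
$$\int_M\langle p_g,U\rangle=\int_M (C_g,u)-\int_M(V_g,\nu), \tag{12}$$
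where $C$ is local of weight $w$ and $V$ is local of weight $w-2k=2m$. Since $u$ and $\nu$ are arbitrary, (12) determines $C_g$ and $V_g$.

**Step 4: their transformation law.** Write (12) for $\hat g$ with the same $U$. By (9), (10) and (11),
$$\int_M(C_{\hat g},u)-\int_M\big(V_{\hat g},\nu-[\mathcal P,f]u\big)=\int_M\big(C_g-A_g(f),u\big)-\int_M(V_g,\nu).$$
Taking $u=0$ gives $V_{\hat g}=V_g$ as densities. Since $[\mathcal P,f]^*=-[P_{2k},f]$, it then follows that
$$C_{\hat g}=C_g-A_g(f)+[P_{2k},f]V .$$
Adding this to (4) proves (b). For $k\le0$, that is $n\le4m$, the last term is absent, and we obtain (a).

**Step 5: natural operators.** Let $L$ be natural and $k\ge1$. Then $V$ is a local expression in the metric alone. It is conformally invariant for all germs of metrics, since every germ occurs on a closed manifold.

We use the theorem of Bailey, Eastwood and Graham and of Fefferman and Graham ([BEG, §11], [FG, Chapter 9]): in even dimension $n$, every orientation-independent scalar local conformal invariant of weight less than $n$ is the restriction to $\mathcal G$ of a linear combination of complete contractions of covariant derivatives of the ambient curvature.

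Since $2m<n$, we have $V=\tilde V|_{\mathcal G}$ for such a combination $\tilde V$, homogeneous of degree $-2m$. The function $\tilde V$ does not depend on $g$. By §3.2, $N_g\tilde V$ is a local expression of weight $2m+2k=w$. By (9), which does not require admissibility,
$$N_{\hat g}\tilde V=N_g\tilde V-[P_{2k},f]V .$$
Replacing $C_g$ by $C_g+N_g\tilde V$ therefore turns (2) into (1). This proves (c). ∎

## 5. Proof of Theorem 3

**(a)** Suppose that such a $C$ exists. Work in the round metric, where $P=P_{2m}$ is positive. Let $Tv$ and $T_0v$ be the derivatives at $\varepsilon=0$ of $\mathfrak m+C$ and of $\gamma$, for the operators $P+\varepsilon v$.

These derivatives exist. In (5), the second contribution to the mass is polynomial in the jets of $\varepsilon v$, and so are $C$ and $\gamma$. For the first contribution use
$$(P+\varepsilon v)^{-1}=\sum_{j<N}(-\varepsilon)^j(P^{-1}v)^jP^{-1}+(-\varepsilon)^N(P^{-1}v)^N(P+\varepsilon v)^{-1}.$$
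For large $N$ the last term has a continuous kernel of size $O(\varepsilon^N)$. Thus
$$Tv(x)=-\ell_x(P^{-1}vP^{-1})+\text{a linear function of a finite jet of $v$ at $x$},$$
which is a distribution in $v$. In particular,
$$Tv(x)=-\int_{S^n}P^{-1}(x,x')^2\,v(x')\,dV(x')\qquad\text{if }x\notin\operatorname{supp}v .$$
So **$T$ is not a differential operator**.

Both $T$ and $T_0$ commute with $O(n+1)$. They are therefore continuous on $C^\infty(S^n)$, act by real scalars on each space of spherical harmonics, and are symmetric.

Let $\Phi$ be a conformal diffeomorphism with $\Phi^*g_0=e^{2f}g_0$. Diffeomorphism invariance, (1) and the covariance of $\gamma$ give
$$e^{wf}\Phi^*Tv=(T+fT_0)(e^{2mf}\Phi^*v),\qquad e^{wf}\Phi^*T_0v=T_0(e^{2mf}\Phi^*v).$$
Let $y$ be a coordinate function of $\mathbb R^{n+1}$ and $Z=\operatorname{grad}y$. Along the flow of $Z$ we have $\dot f=-y$ at time zero. Differentiating gives
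$$(Z-wy)T-T(Z-2my)=-yT_0,\qquad (Z-wy)T_0=T_0(Z-2my). \tag{13}$$

Since $\operatorname{div}Z=-ny$, we have $(Z-wy)^*=-(Z-2my)$. So the left side of the first equation is symmetric, and hence $yT_0=T_0y$ for every coordinate function $y$. It follows that $T_0$ is multiplication by the constant $T_01$. As $w\ne2m$, the second equation of (13) forces $T_0=0$.

We finish with the standard spectral recursion for intertwining operators. Let $\tau_l$ be the eigenvalue of $T$ on harmonics $\phi$ of degree $l$. The component of degree $l+1$ of $Z\phi$ is $-l$ times that of $y\phi$. So (13) gives $(l+w)\tau_l=(l+2m)\tau_{l+1}$, and therefore
$$\tau_l=c\,(l+2m)(l+2m+1)\cdots(l+w-1).$$
The $2k$ factors pair off as $(l+i)(l+n-1-i)$. Hence $\tau_l$ is a polynomial in $l(l+n-1)$, and $T$ is a polynomial in $\Delta$. This is a contradiction.

**(b)** Adding $v$ leaves the connection unchanged and changes only $a_{2m}$, which has weight $2m$. Since $V$ is universal of weight $2m$, we get $V(L+v)=V(L)+c_{n,m}v$ for a universal constant $c_{n,m}$.

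On the sphere $V(P_{2m})=0$, because it is a local conformal invariant that vanishes for flat metrics. If $c_{n,m}$ were zero, (2) would reduce to (1) for all operators $P_{2m}+v$. This contradicts (a). ∎

## 6. Proof of Theorem 4

Put $F=\Delta J+mJ^2$. The Riemannian scalars of weight 4 are spanned by $Q$, $F$, $\Delta J$ and the conformal invariant $|W|^2$. So Theorem 1(c) holds with
$$-C=\alpha Q+\beta F+\epsilon\,\Delta J$$
for some constants $\alpha,\beta,\epsilon$. We now determine them.

**Step 1: $\mathfrak M=0$ on the conformal sphere.** In the round metric, $\gamma$ and $\mathfrak M$ are constant. They take the same constant values for $\Phi^*g_0$, for any conformal diffeomorphism $\Phi$. Taking $\Phi$ non-isometric, the transformation laws force first $\gamma=0$ and then $\mathfrak M=0$. Hence $\mathfrak m_g=-C_g$ for all $g\in[g_0]$.

**Step 2: $\epsilon=0$.** Let a dot denote differentiation along the path $e^{2\tau f}g$ in $[g_0]$. The operator of this metric is conjugate to $e^{-2m\tau f}L_g$. This gives the standard variation formula [BØ]
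$$(\operatorname{Tr}L^{-s})^{\textstyle\cdot}=2ms\int f\,\zeta(s,\cdot)\,dV .$$
Continuing it to $s=1$ yields $(\int\mathfrak m\,dV)^{\textstyle\cdot}=2m\int f\,\mathfrak m\,dV$.

The same identity holds with $Q$ or $F$ in place of $\mathfrak m$. This follows from $\dot{\mathsf S}=-\nabla^2f$, $\dot J=-2fJ+\Delta f$ and $\operatorname{div}\mathsf S=dJ$. Since $\int\Delta J\,dV=0$, we get $\epsilon\int f\,\Delta J\,dV=0$ for all $f$ and all $g\in[g_0]$. Thus $\epsilon=0$.

**Step 3: the value of $\alpha+\beta$.** On a flat torus, (1) and (4) give $A_g(f)=-e^{4f}C_{\hat g}$. The part of this that is linear in $f$ is $(\alpha+\beta)\Delta^2f$.

We compute the same linear part from (5). Take $f=e^{i\langle\eta,x\rangle}$, and put $a=|\xi+\eta|^{2m}$ and $b=|\xi|^{2m}$. By the resolvent identity and Cauchy's formula, the first variation of the symbol of $B(s)$ is, for large $\xi$,
$$-2mf\Big(b\,\frac{a^{-s}-b^{-s}}{a-b}+a^{-s}\Big)=-2mf\,\frac{a^{1-s}-b^{1-s}}{a-b}.$$
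Hence $(\alpha+\beta)|\eta|^4$ equals $\omega$ times the average over $|\xi|=1$ of the part of degree $-n$ in $\xi$ of
$$\frac{\log a-\log b}{a-b}.$$

The $\xi$-derivative of a homogeneous function of degree $1-n$ has average zero. So we may replace $\xi$ by $\xi-\eta/2$. For $|\xi|=1$ put $r=|\eta|^2/4$ and $\tau=\langle\xi,\eta\rangle/(1+r)$. The function becomes
$$(1+r)^{-m}\frac{2m\operatorname{artanh}\tau}{(1+\tau)^m-(1-\tau)^m}=(1+r)^{-m}\big(1+h_1\tau^2+h_2\tau^4+\cdots\big),$$
where
$$h_1=\frac{m(3-m)}6,\qquad h_2=\frac{m(7m^3-30m^2+5m+90)}{360}.$$
We need its part of degree 4 in $\eta$. The averages of $\xi_1^2$ and $\xi_1^4$ are $1/n$ and $3/(n(n+2))$. Therefore
$$\frac{\alpha+\beta}{\omega}=\frac{m(m+1)}{32}-\frac{(m+2)h_1}{4n}+\frac{3h_2}{n(n+2)}=\frac{m^2(2m^2+5m+5)}{30(m+2)(m+3)}. \tag{14}$$

**Step 4: the round value.** Put $\nu=l+\frac{n-1}2$ and $d=m+\frac12$. On spherical harmonics of degree $l$, the operator $P_{2m}$ has eigenvalue and multiplicity
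$$\lambda(\nu)=\prod_{j=1}^m\big(\nu^2-(j-\tfrac12)^2\big),\qquad \frac{2\nu(\nu^2-d^2)\lambda(\nu)}{(n-1)!}.$$
Thus
$$\tfrac12(n-1)!\,\operatorname{Tr}L^{-1-z}=\sum_{\nu\in d+\mathbb N_0}\nu(\nu^2-d^2)\lambda(\nu)^{-z},$$
where the added term $\nu=d$ is zero. With $s_i=\sum_{j=1}^m(j-\frac12)^i$, we have
$$\lambda(\nu)^{-z}=\nu^{-2mz}\exp\!\big(z(s_2\nu^{-2}+\tfrac12s_4\nu^{-4}+\cdots)\big),$$
$$s_2=\frac{m(4m^2-1)}{12},\qquad s_4=\frac{m(48m^4-40m^2+7)}{240}.$$

Expand the sum in Hurwitz zeta functions and let $z\to0$. In terms of Bernoulli polynomials, its value is
$$-\frac{B_4(d)}4+\frac{d^2B_2(d)}2+\frac{s_4/2-d^2s_2}{2m}=\frac{m^2(4m^2+10m+5)}{30}.$$
Here we used $B_2(d)=m^2-\frac1{12}$ and $B_4(d)=m^4-\frac{m^2}2+\frac7{240}$. So the round metric attains the constant in (b).

On the round sphere $J=m+2$ and $Q=(m+1)(m+2)(m+3)$. Also $\omega=2/((n-1)!\operatorname{vol}S^n)$. Step 1 therefore gives
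$$(m+1)(m+2)(m+3)\,\alpha+m(m+2)^2\beta=\frac{\omega\,m^2(4m^2+10m+5)}{30}. \tag{15}$$
Equations (14) and (15) are independent, and their solution is the pair stated in (a).

**Step 5: the inequality.** Let $g\in[g_0]$ have the volume of $g_0$. The sharp Sobolev inequalities of orders one and two on the sphere ([LP, §3], [Be]) state that
$$\int J_g\,dV_g\ge\int J_{g_0}\,dV_{g_0},\qquad \int Q_g\,dV_g\ge\int Q_{g_0}\,dV_{g_0}.$$
Equality holds in the first only for conformal pull-backs of $g_0$. By Cauchy–Schwarz, $\int J^2dV$ is also minimized exactly by these metrics.

By Step 1,
$$\int\mathfrak m_g\,dV_g=\alpha\int Q\,dV_g+m\beta\int J^2dV_g .$$
For $m\le2$ both coefficients are positive, and (b) follows.

For $m\ge3$ we have $\alpha<0$. Then $|\mathsf S|^2\ge J^2/n$ gives
$$\int\mathfrak m_g\,dV_g\ge c\int J^2dV_g,\qquad c=\Big(\frac n2-\frac2n\Big)\alpha+m\beta,$$
with equality at $g_0$. The round value is positive by Step 4, so $c>0$. Again (b) follows. ∎

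## References

[BEG] T. Bailey, M. Eastwood, C. R. Graham, Invariant theory for conformal and CR geometry, *Ann. of Math.* 139 (1994).

[Be] W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality, *Ann. of Math.* 138 (1993).

[BØ] T. Branson, B. Ørsted, Conformal geometry and global invariants, *Differential Geom. Appl.* 1 (1991).

[FG] C. Fefferman, C. R. Graham, *The Ambient Metric*, Ann. of Math. Studies 178 (2012); arXiv:0710.0919.

[FH] C. Fefferman, K. Hirachi, Ambient metric construction of Q-curvature in conformal and CR geometries, *Math. Res. Lett.* 10 (2003).

[GJMS] C. R. Graham, R. Jenne, L. Mason, G. Sparling, Conformally invariant powers of the Laplacian I, *J. London Math. Soc.* 46 (1992).

[GKW1] L. Gong, S. Kim, J. Wei, Noncompactness for the constant $Q_{2N}$-curvature problem, arXiv:2610.07992.

[GKW2] L. Gong, S. Kim, J. Wei, An ambient metric framework for sharp compactness of the constant $Q_{2N}$-curvature problem, arXiv:2611.06551.

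[GLWZ] A. R. Gover, E. Latini, A. Waldron, Y. Zhang, Conformally compact and higher conformal Yang–Mills equations, preprint (2023).

[GZ] C. R. Graham, M. Zworski, Scattering matrix in conformal geometry, *Invent. Math.* 152 (2003).

[Ha] L. Habermann, *Riemannian Metrics of Constant Mass and Moduli Spaces of Conformal Structures*, Lecture Notes in Math. 1743 (2000).

[L1] M. Ludewig, Asymptotic expansions and conformal covariance of the mass of conformal differential operators, arXiv:1612.02304.

[L2] M. Ludewig, The trace and the mass of subcritical GJMS operators, arXiv:1704.07218.

[LP] J. Lee, T. Parker, The Yamabe problem, *Bull. Amer. Math. Soc.* 17 (1987).

[Mi] B. Michel, Masse des opérateurs GJMS, arXiv:1012.4414.

[Mo] C. Morpurgo, Sharp inequalities for functional integrals and traces of conformally invariant operators, *Duke Math. J.* 114 (2002).

[Po] R. Ponge, The logarithmic singularities of the Green functions of the conformal powers of the Laplacian, arXiv:1306.3104.

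[PR] T. Parker, S. Rosenberg, Invariants of conformal Laplacians, *J. Differential Geom.* 25 (1987).

[PS] S. Paycha, S. Scott, A Laurent expansion for regularized integrals of holomorphic symbols, *Geom. Funct. Anal.* 17 (2007).

[Se] R. Seeley, Complex powers of an elliptic operator, *Proc. Sympos. Pure Math.* 10 (1967).
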